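\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{tikz}
\usepackage[letterpaper,margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{examp}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{\mathsf{sign}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\odd}{odd}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Proof of the Gelfand Model Theorem\\ for Diagram Algebras}
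\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Halverson and Reeks proved that a semisimple partition, Brauer, rook monoid, rook-Brauer, Temperley-Lieb, Motzkin, or planar rook monoid algebra has a Gelfand model on the span of its symmetric diagrams, and they located each irreducible module by rank and number of fixed blocks. We give a short proof of this theorem which includes a proof of Saxl's theorem, the case of the symmetric group. Our method is to compute one coefficient in the action of a Young symmetrizer, to cut diagrams in half, and to count dimensions. It needs no characters and no induction, and it works for every field and parameter for which the algebra is semisimple.
\end{abstract}

\noindent\emph{Keywords:}\quad Gelfand model; diagram algebra; involution; Young symmetrizer; half diagram.

\section*{Introduction}

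The symmetric group $\Sym_k$ has as many involutions as there are standard Young tableaux with $k$ boxes. A theorem of Saxl \cite{Sxl} and Klyachko \cite{Kly} explains this equality with a module: if conjugation is twisted by a suitable sign, then the span of the involutions contains every irreducible $\Sym_k$-module exactly once. Such a module is a \emph{Gelfand model}.

Halverson and Reeks \cite{HR} extended this theorem to the partition algebra and its diagram subalgebras. For each such algebra $\A_k$, they let a diagram $d$ act on a symmetric diagram $t$ by sending it to a multiple of $d\circ t\circ d^T$, where $d^T$ is the mirror image of $d$. Their main theorem says that the result is a Gelfand model whenever $\A_k$ is semisimple. More precisely, for the nonplanar algebras the symmetric diagrams of rank $r$ with $f$ fixed blocks span a module
$$
\M_{\A_k}^{r,f}\cong\bigoplus_{\lambda\vdash r,\ \odd(\lambda)=f}\A_k^\lambda,
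$$
where $\odd(\lambda)$ counts the odd parts of $\lambda$. For the planar algebras, the symmetric diagrams of each rank span an irreducible module.

The proof in \cite{HR} carries characters up the tower $\A_0\subseteq\A_1\subseteq\cdots\subseteq\A_k$ by means of the Jones basic construction, a method recently applied to the Okada algebra in \cite{Har}. Independently, Mazorchuk \cite{Mz} obtained a model with a different sign, over $\mathbb{C}$ and with nonzero parameter, for a list of algebras that also includes the walled Brauer algebras. He classifies the irreducible modules using quasi-heredity and BGG reciprocity, checks the module axioms directly, and then finds the multiplicities with an idempotent chosen for each algebra. Both proofs take the model for the symmetric group as known.

Our proof consists of three short steps.
(1) We fill the rows of a Young diagram with dominoes to get an involution which the Young symmetrizer does not kill. Counting involutions then gives Saxl's theorem (Section~\ref{sec:sym}).
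(2) We cut a symmetric diagram into a half diagram $h$, an involution $\sigma$, and the mirror image of $h$. The map $h\sigma h^T\mapsto h\otimes\sigma$ shows both that $\M_{\A_k}^{r,f}$ is a module and how it splits (Proposition~\ref{prop:tensor}).
(3) An element which kills all of the summands lowers rank, so it is zero by semisimplicity. Counting diagrams then shows that the summands are the irreducible modules (Proposition~\ref{prop:irreducible}).
Beyond elementary facts about semisimple algebras, we assume only Young's construction of the irreducible $\Sym_r$-modules and the Robinson-Schensted identities.

Several of the ingredients have earlier sources. For partitions with even parts, step (1) is essentially the Young symmetrizer argument of \cite[VII.2]{Mac}; we use the fact that Saxl's sign is exactly what that argument needs in the presence of odd parts. We claim no priority for the plan of exhibiting each irreducible and then counting, and we refer to \cite{Gr} and \cite{BCGS} for related work inside the group algebra. Half diagrams and the modules built from them are standard (see \cite{GL}, \cite{Wi}, \cite[\S2.3]{Mz}), and Halverson and Jacobson \cite{HJ} realize these modules by a twisted conjugation. The statement in step (3) is an instance of \cite[Theorem 3.8]{GL}, which we prove directly and without a cellular basis. Our contribution is the short route through these ideas to the full theorem.

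Finally, in Section~\ref{sec:examples} we read off the dimensions of the models and give a semisimple example with parameter $0$, a value at which the earlier proofs do not apply.

\section{Diagram Algebras and Half Diagrams}\label{sec:diagrams}

Throughout, $\KK$ is an arbitrary field and $x\in\KK$. We set $x^0=1$, also when $x=0$.

\subsection{The diagram algebras}\label{sec:algebras}

An \emph{$(m,n)$-diagram} is a set partition of a top row of vertices $1,\dots,m$ together with a bottom row $1',\dots,n'$. A block which meets both rows is \emph{propagating}, and $\rank(d)$ is the number of such blocks in $d$. Stacking an $(l,m)$-diagram $a$ on an $(m,n)$-diagram $b$ and discarding the middle row gives an $(l,n)$-diagram $a\circ b$. If $\kappa(a,b)$ components of the stack lie wholly in the middle row, we put
$$
ab=x^{\kappa(a,b)}\,a\circ b .
$$
This product is associative, since either bracketing of a triple stack counts the components that miss both outer rows. Exchanging the two rows of $d$ gives a diagram $d^T$, and
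\begin{equation}\label{eq:rank}
(a\circ b)^T=b^T\circ a^T,\qquad \rank(a\circ b)\le\min(\rank(a),\rank(b)).
\end{equation}

Fix one of the five conditions below, with or without the further requirement that diagrams be \emph{planar}, that is, drawable between their two rows with no crossings.
\begin{center}
\begin{tabular}{l|l|l}
each block has & nonplanar algebra & planar algebra\\ \hline
any size & partition & planar partition\\
exactly two vertices & Brauer & Temperley-Lieb\\
at most two vertices & rook-Brauer & Motzkin\\
at most one vertex in each row & rook monoid & planar rook monoid\\
exactly one vertex in each row & $\KK\Sym_k$ & $\KK$
\end{tabular}
\end{center}
Each choice is preserved by $\circ$ and by $d\mapsto d^T$. Let $\cA(m,n)$ be the set of $(m,n)$-diagrams of the chosen kind, and let $\A_k$ be the algebra with basis $\cA_k=\cA(k,k)$. These are all of the algebras in \cite[\S1]{HR}, where one takes $x=1$ in the fourth line. By \eqref{eq:rank}, the diagrams of rank at most $r$ span an ideal $\J_r$ of $\A_k$, with $\J_{-1}=0$ and $\J_k=\A_k$.

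The diagrams of rank $r$ in $\cA(r,r)$ form a group $\G_r$. Identifying a permutation $w$ with the diagram whose blocks are $\{w(i),i'\}$, we have $w^T=w^{-1}$, and
$$
\G_r=\Sym_r\ \text{ in the nonplanar case},\qquad \G_r=\{1\}\ \text{ in the planar case}.
$$

A diagram $t\in\cA_k$ is \emph{symmetric} if $t^T=t$. A block is \emph{fixed} if the exchange $i\leftrightarrow i'$ maps it to itself. Fixed blocks are propagating. We always list propagating blocks in the order of their leftmost top vertices.

\subsection{Cutting a diagram in half}

If $h\in\cA(k,r)$ has rank $r$, then each propagating block of $h$ has exactly one bottom vertex. Let $B_1(h),\dots,B_r(h)$ be the top parts of these blocks, in order. We call $h$ a \emph{half diagram} if $B_i(h)$ is joined to $i'$ for every $i$, and we write $\cH_r$ for the set of these half diagrams.

\begin{prop}\label{prop:cut} Let $0\le r\le k$.
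\begin{enumerate}
\item[{\rm(a)}] The map $(h,w)\mapsto hw$ is a bijection from $\cH_r\times\G_r$ to the diagrams of rank $r$ in $\cA(k,r)$.
\item[{\rm(b)}] The map $(h,w,g)\mapsto hwg^T$ is a bijection from $\cH_r\times\G_r\times\cH_r$ to the diagrams of rank $r$ in $\cA_k$.
\item[{\rm(c)}] The diagram $hwg^T$ is symmetric if and only if $g=h$ and $w^2=1$. Its $i$th propagating block is then fixed if and only if $w(i)=i$.
\end{enumerate}
\end{prop}

\begin{proof}
No components are discarded in these products. Note also that the propagating blocks of a planar diagram meet the two rows in the same order.

(a) Exactly one renumbering of the bottom row turns a given diagram of rank $r$ into a half diagram, and in the planar case it is the identity.

(b) The blocks of $hwg^T$ are the nonpropagating blocks of $h$, the nonpropagating blocks of $g^T$, and the sets $B_{w(i)}(h)\cup B_i(g)'$. Thus the product has rank $r$ and determines $h$, $w$, and $g$. Conversely, let $d\in\cA_k$ have rank $r$. Delete all of its bottom vertices except one from each propagating block. This leaves a diagram of rank $r$ in $\cA(k,r)$, and we let $h$ be the half diagram associated to it by (a). Obtain $g$ from $d^T$ in the same way. Then $d=hwg^T$, where $w$ records which top part is joined to which bottom part, and $w=1$ if $d$ is planar.

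(c) This follows from $(hwg^T)^T=gw^{-1}h^T$, part (b), and the list of blocks above.
\end{proof}

\begin{examp}
The symmetric diagram $t=\{\{1,3,5'\},\{4,6,4',6'\},\{5,1',3'\},\{2\},\{2'\}\}$ equals $h\sigma h^T$, where $h=\{\{1,3,1'\},\{4,6,2'\},\{5,3'\},\{2\}\}$ and $\sigma=(1\,3)\in\Sym_3$. Its only fixed block is the second propagating block.
\end{examp}

\section{The Model for the Symmetric Group}\label{sec:sym}

\subsection{Involutions and Young symmetrizers}

Let $\M_{\Sym_r}^f$ have as a basis the elements $\sigma\in\Sym_r$ with $\sigma^2=1$ and exactly $f$ fixed points. A permutation $w$ maps the fixed points of $\sigma$ bijectively to those of $w\sigma w^{-1}$. Let $S(w,\sigma)$ be the sign of this bijection of ordered sets, that is,
$$
S(w,\sigma)=(-1)^{|\{\,i<j\ \mid\ \sigma(i)=i,\ \sigma(j)=j,\ w(i)>w(j)\,\}|}.
$$
Signs multiply when bijections are composed, so
\begin{equation}\label{eq:groupaction}
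w\cdot\sigma=S(w,\sigma)\,w\sigma w^{-1}
\end{equation}
makes $\M_{\Sym_r}^f$ an $\Sym_r$-module.

For $\lambda\vdash r$, identify $1,\dots,r$ with the boxes of the Young diagram of $\lambda$, read along the rows. Let $R$ and $C$ be the subgroups of $\Sym_r$ which preserve each row and each column, respectively, and put
$$
y_\lambda=\sum_{p\in R}\sum_{c\in C}\sign(c)\,pc,\qquad \Sym_r^\lambda=\KK\Sym_r\,y_\lambda .
$$
Assume for the rest of this section that $r!\ne0$ in $\KK$. We quote two classical results.
\begin{enumerate}
\item[(Y1)] The algebra $\KK\Sym_r$ is semisimple, and the $\Sym_r^\lambda$, $\lambda\vdash r$, are a complete set of pairwise nonisomorphic irreducible modules. The dimension of $\Sym_r^\lambda$ is the number $n_\lambda$ of standard tableaux of shape $\lambda$ (see \cite[Chapters 3 and 7]{JK}).
\item[(Y2)] We have $\sum_{\lambda\vdash r}n_\lambda^2=r!$ and $\sum_{\lambda\vdash r}n_\lambda=|\{\sigma\in\Sym_r\mid\sigma^2=1\}|$ (see \cite[\S\S7.12--7.13]{St}).
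\end{enumerate}

\subsection{The domino involution}

Lay horizontal dominoes end to end in each row of $\lambda$, starting from the left, and let $\sigma_\lambda$ exchange the two boxes of every domino. Every box in an even-numbered column is the right half of a domino. The fixed points of $\sigma_\lambda$ are the last boxes of the rows of odd length, so $\sigma_\lambda\in\M_{\Sym_r}^{\odd(\lambda)}$. For example,
$$
\sigma_{(5,4,3,3)}\ =\
\begin{array}{c}
\begin{tikzpicture}[scale=.5,line width=.5pt]
\foreach \a/\len in {1/5,2/4,3/3,4/3}
 {\foreach \b in {1,...,\len}
  {\draw (\b-.5,-\a-.5) rectangle +(1,1); \fill (\b,-\a) circle (4pt);}}
\foreach \a/\b in {1/1,1/3,2/1,2/3,3/1,4/1}
 {\draw[line width=1.4pt] (\b,-\a)--(\b+1,-\a);}
\end{tikzpicture}
\end{array}.
$$

\begin{prop}\label{prop:domino}
Let $Z$ be the centralizer of $\sigma_\lambda$ in $\Sym_r$. The coefficient of $\sigma_\lambda$ in $y_\lambda\cdot\sigma_\lambda$ is $|R\cap Z|\,|C\cap Z|$. In particular, $y_\lambda\cdot\sigma_\lambda\neq0$.
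\end{prop}

\begin{proof}
Write $\sigma=\sigma_\lambda$, and note that $\sigma\in R$. A pair $(p,c)\in R\times C$ contributes to the coefficient exactly when $pc\in Z$. For such a pair, $c\sigma c^{-1}=p^{-1}\sigma p$. The left side sends each box of column $2j$ into column $2j-1$, and the right side keeps it in its row. So this involution exchanges the two boxes of every domino, and being conjugate to $\sigma$, it equals $\sigma$. Hence the contributing pairs are those with $p\in R\cap Z$ and $c\in C\cap Z$, and each contributes $\sign(c)S(p,\sigma)S(c,\sigma)$.

A row contains at most one fixed point of $\sigma$, so $p$ fixes each of them and $S(p,\sigma)=1$. The permutation $c$ preserves columns and commutes with $\sigma$, so it permutes the left halves of the dominoes in the same way as it permutes the right halves. These two signs cancel, leaving $\sign(c)=S(c,\sigma)$. Thus every contribution is $1$. Finally, $|R\cap Z|$ and $|C\cap Z|$ divide $r!$, so they are nonzero in $\KK$.
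\end{proof}

\begin{examp}
For $\lambda=(3,1)$ we have $\sigma_\lambda=(1\,2)$, $R=\Sym_3$, and $C=\{1,(1\,4)\}$. The signed sum over $C$ sends $\sigma_\lambda$ to $(1\,2)+(2\,4)$, and the sum over $R$ then gives $2(1\,2)+2(1\,3)+2(2\,3)$.
\end{examp}

\begin{thm}[Saxl, Klyachko]\label{thm:saxl}
For $0\le f\le r$, we have $\displaystyle\M_{\Sym_r}^f\cong\bigoplus_{\lambda\vdash r,\ \odd(\lambda)=f}\Sym_r^\lambda$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:domino}, $a\mapsto a\cdot\sigma_\lambda$ is a nonzero homomorphism $\Sym_r^\lambda\to\M_{\Sym_r}^{\odd(\lambda)}$. By (Y1), the right side therefore embeds in the left side for every $f$. Summed over $f$, the dimensions of the two sides agree by (Y2), so each embedding is onto.
\end{proof}

\subsection{Comparison with other proofs for $\Sym_r$}

The usual derivation of Theorem~\ref{thm:saxl} (see \cite{IRS}) first establishes the case $f=0$, which is Thrall's theorem \cite{Th}, and then adds the fixed points with Pieri's rule. For the variant in which the sign is computed on the $2$-cycles, Kodiyalam and Verma \cite{KV} determine the endomorphism algebra from the orbits on pairs of involutions, and Adin, Postnikov, and Roichman \cite{APR} compute the character. The argument above treats all $f$ at once, and the condition $\odd(\lambda)=f$ comes from the boxes that the dominoes leave uncovered.

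\section{Gelfand Models from Half Diagrams}\label{sec:main}

\subsection{Signed conjugation}

Let $\M_{\A_k}^{r,f}$ have as a basis the symmetric diagrams in $\cA_k$ of rank $r$ with $f$ fixed blocks, and put $\M_{\A_k}^r=\bigoplus_f\M_{\A_k}^{r,f}$ and $\M_{\A_k}=\bigoplus_r\M_{\A_k}^r$.

Let $d\in\cA_k$ and let $t$ be symmetric. Each propagating block of $d\circ t\circ d^T$ passes through a propagating block of $t$. If the two diagrams have the same rank, this gives a bijection between their propagating blocks which commutes with reflection. It restricts to a bijection between their ordered sets of fixed blocks, whose sign we denote by $S(d,t)$. The \emph{signed conjugation} of \cite[\S3.4]{HR} is
\begin{equation}\label{eq:action}
d\cdot t=\begin{cases}
x^{\kappa(d,t)}S(d,t)\ d\circ t\circ d^T,&\text{if }\rank(d\circ t\circ d^T)=\rank(t),\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

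Let $\HH_{k,r}$ be the span of $\cA(k,r)$ modulo the span of the diagrams of rank less than $r$. By \eqref{eq:rank}, multiplication of diagrams makes it an $(\A_k,\KK\G_r)$-bimodule. By Proposition~\ref{prop:cut}(a), it is free over $\KK\G_r$ with basis $\cH_r$. Thus each $\G_r$-module $U$ gives an $\A_k$-module
\begin{equation}\label{eq:lift}
\HH_{k,r}\otimes_{\KK\G_r}U=\bigoplus_{h\in\cH_r}h\otimes U,\qquad\text{of dimension }|\cH_r|\dim U.
\end{equation}
When $\G_r=\Sym_r$, the module $\M_{\G_r}^f$ is given by \eqref{eq:groupaction}. When $\G_r=\{1\}$, the same definition gives the trivial module for $f=r$ and $0$ for $f\ne r$.

\begin{prop}\label{prop:tensor}
Formula \eqref{eq:action} makes $\M_{\A_k}^{r,f}$ an $\A_k$-module, and $h\sigma h^T\mapsto h\otimes\sigma$ is an isomorphism
$$
\M_{\A_k}^{r,f}\cong\HH_{k,r}\otimes_{\KK\G_r}\M_{\G_r}^f .
$$
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cut} and \eqref{eq:lift}, the map takes a basis bijectively to a basis. The right side is a module, so both claims follow once we show that $d\cdot t\mapsto dh\otimes\sigma$ for $d\in\cA_k$ and $t=h\sigma h^T$. We have
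$$
d\circ t\circ d^T=(d\circ h)\circ\sigma\circ(d\circ h)^T.
$$
If $\rank(d\circ h)<r$, then $d\cdot t$ and $dh\otimes\sigma$ are both $0$. Otherwise $d\circ h=gw$ with $g\in\cH_r$ and $w\in\G_r$, and $d\circ t\circ d^T=g(w\sigma w^{-1})g^T$ has rank $r$. For each fixed point $i$ of $\sigma$, the $i$th propagating block of $t$ is joined to $B_{w(i)}(g)$, so $S(d,t)=S(w,\sigma)$. Also $\kappa(d,t)=\kappa(d,h)$, because $t$ and $h$ divide the top row into the same parts, and the same parts propagate. Therefore
\[
d\cdot t\ \mapsto\ x^{\kappa(d,h)}\,g\otimes(w\cdot\sigma)=x^{\kappa(d,h)}\,gw\otimes\sigma=dh\otimes\sigma.\qedhere
\]
\end{proof}

\subsection{The irreducible $\A_k$-modules}

For the rest of this section, suppose that $\A_k$ is semisimple. Its quotient $\A_k/\J_{k-1}\cong\KK\G_k$ is then semisimple. This forces $|\G_k|\neq0$ in $\KK$, since otherwise the sum of the group elements would span an ideal of square zero. Hence, in the nonplanar case, Section~\ref{sec:sym} applies for every $r\le k$.

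In the nonplanar case, let $\Lambda_r$ be the set of partitions of $r$, let $\Lambda_r^f$ consist of those with $f$ odd parts, and let $\G_r^\lambda=\Sym_r^\lambda$. In the planar case, let $\Lambda_r=\Lambda_r^r=\{(r)\}$, let $\Lambda_r^f=\emptyset$ for $f\ne r$, and let $\G_r^{(r)}=\KK$. In both cases
\begin{equation}\label{eq:group}
\M_{\G_r}^f\cong\bigoplus_{\lambda\in\Lambda_r^f}\G_r^\lambda
\qquad\text{and}\qquad
\sum_{\lambda\in\Lambda_r}(\dim\G_r^\lambda)^2=|\G_r| .
\end{equation}
For $\Sym_r$ this is Theorem~\ref{thm:saxl} and (Y2), and for the trivial group it is immediate. Let $\Gamma=\{r\mid\cH_r\ne\emptyset\}$ be the set of ranks that occur in $\cA_k$, and define
$$
\Lambda_{\A_k}=\bigsqcup_{r\in\Gamma}\Lambda_r,\qquad
\A_k^\lambda=\HH_{k,r}\otimes_{\KK\G_r}\G_r^\lambda\quad(r\in\Gamma,\ \lambda\in\Lambda_r).
$$

\begin{prop}\label{prop:irreducible}
The $\A_k^\lambda$, $\lambda\in\Lambda_{\A_k}$, are a complete set of pairwise nonisomorphic irreducible $\A_k$-modules.
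\end{prop}

\begin{proof}
It suffices to show that the action map $\A_k\to\bigoplus_\lambda\End_\KK(\A_k^\lambda)$ is an isomorphism. Let $\N$ be its kernel. Since $\KK\G_r$ is a direct sum of copies of the $\G_r^\lambda$, the module $\HH_{k,r}$ is a direct sum of copies of the $\A_k^\lambda$, and so $\N$ kills it. In other words, if $a\in\N$ and $h\in\cH_r$, then $ah$ is a combination of diagrams of rank less than $r$. The same is then true of $ahwg^T$. By Proposition~\ref{prop:cut}(b), $\N\J_r\subseteq\J_{r-1}$ for all $r$, and so $\N^{k+1}=0$. A semisimple algebra has no nonzero nilpotent ideal, so $\N=0$. The map is also onto, because \eqref{eq:lift}, \eqref{eq:group}, and Proposition~\ref{prop:cut}(b) give
\[
\sum_{\lambda\in\Lambda_{\A_k}}(\dim\A_k^\lambda)^2=\sum_{r\in\Gamma}|\cH_r|^2\,|\G_r|=\dim\A_k.\qedhere
\]
\end{proof}

\begin{rem}
Our labels agree with those of \cite[\S\S3.1--3.2]{HR}, which are defined for $x\ne0$ by the following recursion. Put $k'=k-2$ for the Brauer and Temperley-Lieb algebras and $k'=k-1$ for the other algebras treated there. Let $u\in\cA(k,k')$ have the blocks $\{i,i'\}$ for $i\le k'$ and the top block $\{k'+1,\dots,k\}$. Let $\e_k=x^{-1}uu^T$, and identify $a\in\A_{k'}$ with $x^{-1}uau^T\in\e_k\A_k\e_k$. The recursion requires that $\A_k^\lambda$ be the pullback of $\G_k^\lambda$ if $\lambda\in\Lambda_k$, and that $\e_k\A_k^\lambda\cong\A_{k'}^\lambda$ otherwise. The first condition holds because $\HH_{k,k}=\A_k/\J_{k-1}$. For the second, $u^Tu$ is $x$ times the identity, so left multiplication by $u$ is a bimodule isomorphism $\HH_{k',r}\to\e_k\HH_{k,r}$ with inverse $x^{-1}u^T$. Now tensor with $\G_r^\lambda$.
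\end{rem}

\subsection{The model theorem}

\begin{thm}[Halverson and Reeks]\label{thm:main}
Let $k\ge0$, and let $\A_k$ be any of the algebras of Section~\ref{sec:algebras}, with $\KK$ and $x$ such that $\A_k$ is semisimple. Under signed conjugation,
\begin{enumerate}
\item[{\rm(a)}] $\displaystyle\M_{\A_k}^{r,f}\cong\bigoplus_{\lambda\in\Lambda_r^f}\A_k^\lambda$\quad and\quad $\displaystyle\M_{\A_k}^{r}\cong\bigoplus_{\lambda\in\Lambda_r}\A_k^\lambda$\quad for $r\in\Gamma$ and $0\le f\le r$,
\item[{\rm(b)}] $\M_{\A_k}^r=0$ for $r\notin\Gamma$, and $\displaystyle\M_{\A_k}\cong\bigoplus_{\lambda\in\Lambda_{\A_k}}\A_k^\lambda$ is a Gelfand model for $\A_k$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:tensor} and \eqref{eq:group},
$$
\M_{\A_k}^{r,f}\cong\HH_{k,r}\otimes_{\KK\G_r}\M_{\G_r}^f\cong\bigoplus_{\lambda\in\Lambda_r^f}\HH_{k,r}\otimes_{\KK\G_r}\G_r^\lambda .
$$
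The summands are the $\A_k^\lambda$ if $r\in\Gamma$, and they are $0$ otherwise. Sum over $f$ and $r$, and apply Proposition~\ref{prop:irreducible}.
\end{proof}

\begin{cor}
For a semisimple planar algebra $\A_k$, the modules $\M_{\A_k}^r\cong\A_k^{(r)}$, $r\in\Gamma$, are the irreducible modules, each occurring once.
\end{cor}

\begin{rem}
The isomorphisms in Theorem~\ref{thm:main}(a) require only that $|\G_r|\ne0$ in $\KK$. If $\A_k$ is not semisimple, they still hold under that condition, although the summands may be reducible. Mazorchuk makes the corresponding remark about his model in \cite[\S3.2]{Mz}.
\end{rem}

\section{The Models for the Individual Algebras}\label{sec:examples}

Nothing in this section is needed for the proof.

\subsection{Dimensions}

By Proposition~\ref{prop:cut}, $\dim\M_{\A_k}^r=|\cH_r|$ in the planar case, and
$$
\dim\M_{\A_k}^{r,r-2\ell}=|\cH_r|\binom{r}{2\ell}(2\ell-1)!!
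$$
in the nonplanar case, where $(-1)!!=1$. A half diagram amounts to a set partition of the top row with $r$ blocks marked as propagating, subject to the chosen conditions. The counts in \cite[\S4]{HR} thus correspond to the following values, in which $\mathbf{S}(k,b)$ is a Stirling number of the second kind and $\mathsf{s}_n$ is the number of partial matchings of $n$ points.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\text{algebra}&|\cH_r|\\ \hline
\text{partition}&\sum_b\mathbf{S}(k,b)\binom{b}{r}\\
\text{Brauer, }r=k-2c&\binom{k}{r}(2c-1)!!\\
\text{rook monoid and planar rook monoid}&\binom{k}{r}\\
\text{rook-Brauer}&\binom{k}{r}\mathsf{s}_{k-r}\\
\text{Temperley-Lieb, }r=k-2c&\binom{k}{c}-\binom{k}{c-1}\\
\text{Motzkin}&\sum_c\binom{k}{r+2c}\left(\binom{r+2c}{c}-\binom{r+2c}{c-1}\right)
\end{array}
$$

\subsection{The Temperley-Lieb algebra $\mathsf{TL}_3(0)$}

Take the Temperley-Lieb algebra with $k=3$ and $x=0$. Then $\Gamma=\{1,3\}$, and $\cH_1$ consists of $h_1=\{\{1,2\},\{3,1'\}\}$ and $h_2=\{\{2,3\},\{1,1'\}\}$. The symmetric diagrams $t_i=h_ih_i^T$ satisfy
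$$
t_1\cdot t_1=t_2\cdot t_2=0,\qquad t_1\cdot t_2=t_1,\qquad t_2\cdot t_1=t_2 .
$$
So $t_1$ and $t_2$ act on $\M_{\mathsf{TL}_3}^1$ as the two off-diagonal matrix units, and they act as $0$ on the one-dimensional module $\M_{\mathsf{TL}_3}^3$. It follows that the five-dimensional algebra $\mathsf{TL}_3(0)$ is isomorphic to $\mathrm{Mat}_2(\KK)\oplus\KK$ over every field. Theorem~\ref{thm:main} covers this algebra, although the idempotent $\e_3$ of the basic construction is not defined.

\end{document}
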